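# Rectification of homotopy coherent coalgebras over a field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which $E_1$-coalgebras over a field are equivalent to strictly coassociative dg coalgebras: they are exactly the filtered colimits of $E_1$-coalgebras with finite-dimensional homology. On objects with finite-dimensional homology, the strict and coherent homotopy theories are equivalent. In particular, every proper dg algebra has an essentially unique pseudocompact model. We also compute the right adjoint of the comparison functor, construct an explicit fibrant replacement for every dg coalgebra, and identify the cofree $E_1$-coalgebra with the classical cofree coalgebra. Explicit examples show that strict models can fail to exist and can fail to be unique.

## 1. Introduction

Fix a field $k$. Complexes are unbounded and graded homologically. Let $\mathcal S$ be the ∞-category obtained from coassociative dg coalgebras by inverting quasi-isomorphisms. Let $\mathcal H$ be the ∞-category of $E_1$-coalgebras in the derived ∞-category $D(k)$. There is a comparison functor
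$$\Phi:\mathcal S\longrightarrow\mathcal H .$$
No conilpotence is assumed. Coalgebras are non-counital unless stated otherwise, and we write $\Phi^u:\mathcal S^u\to\mathcal H^u$ for the counital version. The *rectification problem* asks which objects and morphisms of $\mathcal H$ come from $\mathcal S$.

### Previous results

Getzler and Goerss [GG] constructed a model structure on non-negatively graded dg coalgebras. Hess and Shipley [HS] studied left-induced model structures on coalgebras over a comonad, and general existence theorems followed [HKRS, GKR]. These results do not say whether the model categories present the homotopy coherent theory. On that question the following is known.

* For sufficiently connective dg coalgebras, rectification follows from Koszul duality (see [PRY1, §1.2]). Péroux [P1] rectified connective comodules over simply connected coalgebras.
* Rectification fails for coalgebras in spectra [PS, P2].
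* Petersen, Roca i Lucio and Yalin [PRY1] proved that $A_\infty$-coalgebras present $\mathcal H$, as conjectured by Le Grignou and Lejay [LL]. They also point out the lack of a workable description of the cofree $A_\infty$-coalgebra. Their theorem concerns cofibrant operads, so it does not apply to strict coalgebras.
* The introduction of [PRY2] states that $\Phi$ is not an equivalence and discusses a related failure for conilpotent coalgebras, due to Chen. We do not claim the bare non-equivalence as new.
* A dg algebra is *proper* if its total homology is finite-dimensional. Connective proper dg algebras have finite-dimensional dg models [RS], but general proper dg algebras do not [E, O].

### New results

Call a coalgebra *perfect* if its total homology is finite-dimensional. The classical fundamental theorem of coalgebras says that a strict coalgebra is the union of its finite-dimensional subcoalgebras. Our main theorem says that this is the only obstruction to rectification.

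**Theorem A.** *The following hold both with and without counits.*

1. *$\Phi$ restricts to an equivalence between the full subcategories of perfect objects.*
2. *An $E_1$-coalgebra is equivalent to a dg coalgebra if and only if it is a filtered colimit of perfect $E_1$-coalgebras, if and only if it is any small colimit of perfect $E_1$-coalgebras.*

A *pseudocompact* dg algebra is a pro-object in finite-dimensional dg algebras, or equivalently the dual of a counital dg coalgebra. Linear duality identifies perfect counital $E_1$-coalgebras with proper dg algebras. Thus part 1 gives:

**Corollary.** *Every proper dg algebra is quasi-isomorphic to a pseudocompact dg algebra. More precisely, localize pseudocompact dg algebras at quasi-isomorphisms. Forgetting the topology identifies the full subcategory of proper objects with the ∞-category of proper dg algebras.*

Call $X\in\mathcal H$ *rigid* if $X\simeq\Phi C$ for a dg coalgebra $C$ such that
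$$\operatorname{Map}_{\mathcal S}(D,C)\to\operatorname{Map}_{\mathcal H}(\Phi D,\Phi C)$$
is an equivalence for every $D$. Since $\Phi$ is conservative, a rigid object has a unique strict model up to quasi-isomorphism. We use the same definition with counits.

For an $A_\infty$-coalgebra $X$, put $V=s^{-1}X$ and let $I_X=\prod_{n\ge1}V^{\otimes n}$ be the completed cobar construction. Let $F^2=\prod_{n\geq2}V^{\otimes n}$, and let $I_X^2\subseteq F^2$ consist of *finite* sums of products. Let $\check B$ be the right adjoint of the ordinary cobar functor $\Omega$ on all dg coalgebras.

**Theorem B.**

1. *$\Phi$ has a right adjoint $R$, with $RX\simeq\check B(I_X)$. The underlying complex of $RX$ is quasi-isomorphic to $s(I_X/I_X^2)$. On homology, the counit is induced by $I_X/I_X^2\to I_X/F^2=V$. Hence $X$ is rigid if and only if $F^2/I_X^2$ is acyclic.*
2. *For a dg coalgebra $C$, let $J_C\subseteq I_C$ be the largest graded subspace with $J_C\subseteq V+J_C^2$. Then $J_C$ is a dg subalgebra, and $C\to\check B(J_C)$ is a fibrant replacement. On mapping spaces, $\Phi$ is the inclusion*
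$$\operatorname{Hom}_{\rm dga}\big(\Omega(D\otimes C_*(\Delta^\bullet)),J_C\big)\subseteq\operatorname{Hom}_{\rm dga}\big(\Omega(D\otimes C_*(\Delta^\bullet)),I_C\big).$$

Call a graded vector space *tame* if it satisfies one of these conditions:

* it is finite-dimensional;
* it is concentrated in degrees $\ge2$, or in degrees $\le0$;
* it is degreewise finite-dimensional, and is concentrated in degrees $\ge1$ or in degrees $\le1$.

**Theorem C.** *For a graded vector space $H$ the following are equivalent:*

*(a) $H$ is tame;*

*(b) every $X\in\mathcal H$ with homology $H$ is rigid;*

*(c) $H$ with the zero coproduct is rigid.*

*A counital $E_1$-coalgebra is rigid if its homology is tame, or if it is obtained by adjoining a counit to a coalgebra with tame homology.*

For example, the chain coalgebra of any connected space with degreewise finite-dimensional homology is rigid, whatever its fundamental group.

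**Theorem D.** *With or without counits, the classical cofree dg coalgebra on a complex $W$ is the cofree $E_1$-coalgebra on $W$.*

Dg coalgebras are the coalgebras over the classical cofree comonad, and $\mathcal H$ is comonadic over $D(k)$. By Theorem D, $\Phi$ therefore compares strict and coherent coalgebras over one and the same comonad, as in the setting of [HS].

**Theorem E.** *Over every field:*

1. *Some $E_1$-coalgebra with homology in degrees $1$ and $2$ is not equivalent to any dg coalgebra.*
2. *Some dg coalgebra in degrees $1$ and $2$ is equivalent to its homology as an $E_1$-coalgebra, but is not connected to it by any zigzag of quasi-isomorphisms of dg coalgebras.*
3. *On homotopy categories, $\Phi$ is neither full, nor faithful, nor essentially surjective.*

*The examples in 1 and 2 keep these properties when a counit is adjoined.*

The central step is Theorem 4.2, which computes the homology of $\check B(A)$ whenever the finitely generated right ideals of $k\oplus A$ are free. Sections 3–7 treat non-counital coalgebras. Section 8 adds counits, and Section 9 proves Theorem E.

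## 2. Conventions and cited results

Products are taken in graded vector spaces. Algebras are non-unital, and $A^+=k\oplus A$. For subspaces $E,E'$ of an algebra, $EE'$ is the span of the products, with no closure taken.

An *$A_\infty$-coalgebra* is a graded space $X$ with a continuous square-zero derivation $d$ of degree $-1$ on $I_X=\prod_{n\geq1}V_X^{\otimes n}$, where $V_X=s^{-1}X$. Continuity refers to the filtration $F^n=\prod_{m\ge n}V_X^{\otimes m}$. The components of $d$ are $d_n:V_X\to V_X^{\otimes n}$, and the underlying complex of $X$ is $s(V_X,d_1)$.

Dg coalgebras are the $A_\infty$-coalgebras with $d_n=0$ for $n\ge3$. For these, $\Omega X=\bigoplus_{n\ge1}V_X^{\otimes n}$ is a dg subalgebra of $I_X$.

An *∞-morphism* $f:X\rightsquigarrow Y$ is a continuous dg algebra map $I_X\to I_Y$. It has components $f_n:V_X\to V_Y^{\otimes n}$ and acts on homology through $f_1$. It is *strict* if $f_n=0$ for $n\ge2$. If $X$ is a dg coalgebra, ∞-morphisms $X\rightsquigarrow Y$ are the same as dg algebra maps $\Omega X\to I_Y$.

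We use the following results.

**(F1)** Dg coalgebras, and $A_\infty$-coalgebras with strict morphisms, form locally presentable categories whose colimits are computed on complexes. Each has a model structure in which cofibrations are injections and weak equivalences are quasi-isomorphisms [HKRS, GKR, LL].

**(F2)** The natural functor from $A_\infty$-coalgebras, localized at quasi-isomorphisms, to $\mathcal H$ is an equivalence [PRY1, Theorem A]. Thus $\Phi$ is induced by the inclusion of dg coalgebras into $A_\infty$-coalgebras, which is a left Quillen functor.

**(F3)** A dg coalgebra is the filtered union of its finite-dimensional dg subcoalgebras [GG, §1]. The proof does not use a bound on degrees.

**(F4)** The forgetful functor identifies $\mathcal H^u$ with a subcategory of $\mathcal H$. Its objects are those whose homology has a counit, and its morphisms are those preserving that counit on homology. The forgetful functor has a right adjoint $X\mapsto X^+$, characterized by the condition that the maps to $k$ and $X$ give an equivalence $X^+\simeq k\oplus X$ of complexes. These are [Lu, Theorem 5.4.3.8 and Proposition 5.4.4.8], applied to $D(k)^{\rm op}$.

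## 3. Fibrant $A_\infty$-coalgebras

The results of this section are known in substance. Proposition 3.3 is due to Le Grignou and Lejay [LL], and Lemma 3.2 uses the Baues–Lemaire cylinder. We give proofs because we need the constructions later.

**Lemma 3.1.**

*(a) Let $D\subseteq D'$ be a strict inclusion of $A_\infty$-coalgebras that is a quasi-isomorphism. There are a decomposition $V_{D'}=V_D\oplus K\oplus d_1K$ and a retraction $r:D'\rightsquigarrow D$ with $r(K)=0$.*

*(b) Every $A_\infty$-coalgebra $D'$ has an ∞-morphism, inducing an isomorphism on homology, to an $A_\infty$-coalgebra with $d_1=0$.*

*Proof.* Write $V_{D'}=U\oplus K\oplus d_1K$ with $d_1$ injective on $K$. In (a) take $U=V_D$. In (b) take for $U$ a space of cycles representing the homology.

For $\kappa\in K$ we have $d\kappa\equiv d_1\kappa$ modulo $F^2$. Hence $I_{D'}$ is also the completed free algebra on $U\oplus K\oplus dK$. The closed ideal generated by $K$ and $dK$ is stable under $d$, and the quotient is the completed free algebra on $U$. In (a), $I_D$ maps isomorphically onto this quotient. In (b), the quotient has $d_1=0$. ∎

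**Lemma 3.2.** *Given $f:D\rightsquigarrow X$, there are strict injections $i:D\to Z$ and $j:X\to Z$, and an ∞-morphism $r:Z\rightsquigarrow X$, such that $j$ is a quasi-isomorphism, $rj=\mathrm{id}$ and $ri=f$.*

*Proof.* Put $V_Z=V_D\oplus V_X\oplus sV_D$. Define a continuous map $S:I_D\to I_Z$ of degree $1$ by
$$S(v)=sv,\qquad S(ab)=S(a)\,jf(b)+(-1)^{|a|}i(a)\,S(b).$$
Keep the given differentials on $V_D$ and $V_X$, and set
$$d(sv)=i(v)-jf(v)-S(dv).$$
Both $dS+Sd$ and $i-jf$ are continuous $(i,jf)$-derivations. They agree on $V_D$, so they are equal. Hence $d^2(sv)=(i-jf-dS)(dv)=S(d^2v)=0$.

The complex $(V_Z/V_X,d_1)$ is the cone of the identity of $V_D$, so $j$ is a quasi-isomorphism. Define $r$ to be $f$ on $V_D$, the identity on $V_X$, and zero on $sV_D$. Then $rS=0$, so $r$ commutes with $d$. ∎

In particular, an ∞-morphism that induces an isomorphism on homology yields an equivalence in $\mathcal H$.

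Fix $X$. An ∞-morphism $D\rightsquigarrow X$ is a linear map $V_D\to I_X$ satisfying an equation, and this equation can be checked on any jointly surjective family of strict maps into $D$. So the functor $D\mapsto\{D\rightsquigarrow X\}$ sends colimits to limits. By (F1) it is represented by an $A_\infty$-coalgebra $GX$. Let $\pi:GX\rightsquigarrow X$ be the universal ∞-morphism, and let $\eta:X\to GX$ be the strict map with $\pi\eta=\mathrm{id}$.

**Proposition 3.3.** *$GX$ is fibrant and $\eta$ is a quasi-isomorphism.*

*Proof.* By Lemma 3.1(a), ∞-morphisms to $X$ extend along trivial cofibrations. So $GX$ is fibrant.

Factor $\pi=ri$ as in Lemma 3.2. The strict map $Z\to GX$ classifying $r$ is a retraction of $i$, so $H(i)$ is injective. Since $H(r)$ is an isomorphism, $H(\pi)$ is injective. Finally, $H(\pi)H(\eta)=\mathrm{id}$. ∎

## 4. The homology of the extended bar construction

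For a graded space $W$, let $\widehat T=\prod_{n\ge0}W^{\otimes n}$, with concatenation as product. Deconcatenation is a map
$$\Delta:\widehat T\to\prod_{p,q\ge0}W^{\otimes p}\otimes W^{\otimes q},$$
and its target contains $\widehat T\otimes\widehat T$. Put
$$L^+(W)=\{f\in\widehat T:\Delta f\in\widehat T\otimes\widehat T\},$$
and let $L(W)$ be the subspace of series with zero constant term.

With reduced deconcatenation, $L(W)$ is the cofree coalgebra on $W$ (see [BL], and [A] for the graded case). A linear map $g:D\to W$ from a coalgebra lifts to $\sum_{n\geq1}g^{\otimes n}\Delta^{(n)}:D\to L(W)$.

We need the following closure properties, which are familiar from Schützenberger's theory of rational series. Abbreviate $L=L(W)$ and $L^+=L^+(W)$.

**Lemma 4.1.**

*(a) $L^+$ is a subalgebra of $\widehat T$, and concatenation $W\otimes L^+\to L$ is bijective.*

*(b) Let $x=(x_{ij})$ be an $r\times r$ matrix with $x_{ij}\in W$ of degree $n_j-n_i$, for some integers $n_1,\dots,n_r$. Then left multiplication by $1-x$ is bijective on $L^{\oplus r}$.*

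*Proof.* Write $\Delta f=\sum f'\otimes f''$ and $\Delta g=\sum g'\otimes g''$. Then
$$\Delta(fg)=\sum f'\otimes f''g+\sum fg'\otimes g''-f\otimes g,$$
so $L^+$ is a subalgebra. It contains $W$, and concatenation $W\otimes\widehat T\to\widehat T$ is injective. For $f\in L$ we have $f=\sum\mathrm{pr}_W(f')f''$, a finite sum in which we may take $f''\in L^+$. This proves (a).

The entries of $y=\sum_{n\geq 0}x^n$ are homogeneous and satisfy $\Delta y_{ij}=\sum_l y_{il}\otimes y_{lj}$. They therefore lie in $L^+$, and $y$ inverts $1-x$. ∎

For a dg algebra $A$, the *extended bar construction* $\check B(A)$ of Anel–Joyal and Guan–Lazarev [AJ, GL] is $L(sA)$ with the usual bar differential. For $a\in A$ and $f\in L^+$, this differential satisfies
$$d_B(sa\cdot f)=-s(da)\cdot f+(-1)^{|sa|}sa\cdot d_Bf+m(a,f),\tag{1}$$
where $d_B1=0$, $m(a,1)=0$, and $m(a,sa'\cdot f')=(-1)^{|a|}s(aa')\cdot f'$.

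The bar differential on $\widehat T$ is a coderivation, so it preserves $L(sA)$. Cofreeness gives
$$\operatorname{Hom}(D,\check BA)=\operatorname{Hom}_{\rm dga}(\Omega D,A)$$
for every dg coalgebra $D$.

**Theorem 4.2.** *Let $A$ be a dg algebra. Suppose that every finitely generated graded right ideal of $A^+$ is free as a graded module. Then projection to length one induces a quasi-isomorphism*
$$\check B(A)\to s(A/A^2).$$

*Proof.* Put $L=L(sA)$. By Lemma 4.1(a), $\check BA=sA\otimes L^+$. For a dg right ideal $N\subseteq A$, formula (1) shows that $B_N=sN\otimes L^+$ is a subcomplex. It also shows that projection to length one gives a surjective chain map
$$p_N:B_N\to s(N/NA).$$

A finite set $\Gamma$ of homogeneous elements of $A$ lies in the dg right ideal $(\Gamma\cup d\Gamma)A^+$. So $A$ is the filtered union of dg right ideals $N$ that are finitely generated as graded modules. The map in the theorem is the colimit of the corresponding $p_N$. It suffices to show that each of these has acyclic kernel.

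Choose a homogeneous $A^+$-basis $u_1,\dots,u_r$ of $N$, and write
$$du_j=\sum_iu_i(\lambda_{ij}+a_{ij}),\qquad\lambda_{ij}\in k,\ a_{ij}\in A.$$
As a graded space, $\ker p_N=K_1\oplus K_2$, where
$$K_1=\bigoplus_i su_i\cdot L,\qquad K_2=\bigoplus_i s(u_iA)\cdot L^+ .$$
Identify $L^{\oplus r}$ with $K_1$ by $(f_i)\mapsto\sum su_i\cdot f_i$, and with $K_2$ by $(f_i)\mapsto\sum m(u_i,f_i)$. The second map is bijective because $L=sA\otimes L^+$ and the $u_i$ form a basis.

For $f\in L$, formula (1) shows that the $K_2$-component of $d_B(su_j\cdot f)$ is
$$m(u_j,f)-\sum_i s(u_ia_{ij})\cdot f .$$
In our coordinates, the component $K_1\to K_2$ of $d_B$ is therefore $1-x$, where $x_{ij}=(-1)^{|u_i|}sa_{ij}$ has degree $|u_j|-|u_i|$. This is bijective by Lemma 4.1(b).

It follows that $d_B$ is injective on $K_1$ and that $\ker p_N=K_1\oplus d_BK_1$. Thus $\ker p_N$ is acyclic. ∎

## 5. Proof of Theorem B

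Let $V$ be a graded space and $I=\prod_{n\ge1}V^{\otimes n}$. For a homogeneous functional $\varphi$ on $V$, define a continuous operator on $I^+$ by
$$\partial_\varphi1=0,\qquad\partial_\varphi(v_1v_2\cdots v_n)=\varphi(v_1)\,v_2\cdots v_n.$$
For $a\in I$ and $b\in I^+$ we have $\partial_\varphi(ab)=(\partial_\varphi a)b$.

The next lemma is a variant of Cohn's theorem that free power series rings are semifirs [C].

**Lemma 5.1.** *Let $A\subseteq I$ be a graded subalgebra. Suppose that $A^+$ is stable under all $\partial_\varphi$, and contains $(1-a)^{-1}$ for every $a\in A$ of degree $0$. Then every finitely generated graded right ideal of $A^+$ is free. In particular, this holds for $A=I$.*

*Proof.* We show, by induction on $n$, that any homogeneous elements $m_1,\dots,m_n$ of a product of shifted copies of $A^+$ generate a free submodule $N$. We may assume $N\neq0$.

Suppose that all coordinates of all the $m_j$ lie in $A$. Apply the injective right-linear map $a\mapsto(\partial_\varphi a)_\varphi$ to each coordinate. This embeds $N$ in another such product, and it lowers by one the least tensor length occurring in the generators. After finitely many repetitions, some coordinate of some generator, say $m_1$, has nonzero constant term.

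That coordinate is a unit of $A^+$. Hence $N=m_1A^+\oplus N'$, where $m_1A^+$ is free and $N'$ is the kernel of this coordinate on $N$. The module $N'$ is generated by $n-1$ elements of the form $m_j-m_1c_j$, so it is free by induction. ∎

**Proof of Theorem B(1).** Let $R^0$ be the right adjoint of the inclusion of dg coalgebras into $A_\infty$-coalgebras. By (F2) and Proposition 3.3, $RX$ is represented by the fibrant dg coalgebra $R^0GX$. For a dg coalgebra $D$,
$$\operatorname{Hom}(D,R^0GX)=\{D\rightsquigarrow X\}=\operatorname{Hom}_{\rm dga}(\Omega D,I_X).$$
Thus $R^0GX=\check B(I_X)$.

On homology, the derived counit is given by the linear part of the universal ∞-morphism $\check B(I_X)\rightsquigarrow X$. This is the projection $\check B(I_X)\to sI_X\to sV$. By Theorem 4.2 and Lemma 5.1, it factors through a quasi-isomorphism $\check B(I_X)\to s(I_X/I_X^2)$. So the counit is an equivalence exactly when $F^2/I_X^2$ is acyclic.

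If the counit at $X$ is an equivalence, then $C=RX$ shows that $X$ is rigid. Conversely, suppose $C$ witnesses the rigidity of $X$. Then the unit $C\to R\Phi C$ is an equivalence by the Yoneda lemma. The triangle identity shows that the counit at $\Phi C$ is an equivalence. ∎

Now let $C$ be a dg coalgebra and $V=V_C$. Let $J=J_C$ be the sum of all graded subspaces $E\subseteq I_C$ with $E\subseteq V+E^2$. Then $J\subseteq V+J^2$, so $J$ is the largest such subspace. Maximality gives the following rule for graded subspaces $E\subseteq I_C$:
$$E\subseteq J+(J+E)^2\quad\Longrightarrow\quad E\subseteq J.\tag{2}$$
Indeed, the hypothesis implies $J+E\subseteq V+(J+E)^2$.

**Lemma 5.2.** *$J$ is a dg subalgebra satisfying the hypotheses of Lemma 5.1, and $V\to J/J^2$ is bijective.*

*Proof.* Clearly $V\subseteq J$. We apply (2) four times.

* Taking $E=J^2$ shows that $J$ is a subalgebra. Hence $J=V\oplus J^2$, the sum being direct because $J^2\subseteq F^2$.
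* Since $C$ is a dg coalgebra, $dV\subseteq V+V^2\subseteq J$. So $E=dJ$ satisfies $E\subseteq J+EJ+JE$, and $dJ\subseteq J$.
* For $a\in J$ of degree $0$, the element $w=\sum_{n\ge1}a^n$ satisfies $w=a+aw$. Taking $E=kw$ gives $w\in J$.
* Let $E$ be the image of $\partial_\varphi J$ under removal of constant terms. Writing $a\in J$ as $v+\sum a_ib_i$ with $a_i,b_i\in J$ gives $\partial_\varphi a=\varphi(v)+\sum(\partial_\varphi a_i)b_i$. Thus $E\subseteq J+EJ$, and $\partial_\varphi J\subseteq J^+$. ∎

**Proof of Theorem B(2).** The inclusion $\Omega C\subseteq J$ gives a map $C\to\check B(J)$. Its composite with $\check B(J)\to s(J/J^2)$ is an isomorphism. By Theorem 4.2 and Lemmas 5.1 and 5.2, $C\to\check B(J)$ is therefore an injective quasi-isomorphism.

To prove fibrancy, let $D\subseteq D'$ be a trivial cofibration of dg coalgebras, and let $f:\Omega D\to J$ be a dg algebra map. Regard $f$ as an ∞-morphism $D\rightsquigarrow C$. Put $f'=fr$, with $r$ and $K$ as in Lemma 3.1(a), and put $E=f'(V_{D'})$.

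We have $f'(V_D)\subseteq J$ and $f'(K)=0$. For $\kappa\in K$, the equation $f'(d\kappa)=0$ gives
$$f'(d_1\kappa)=-f'(d_2\kappa)\in E^2.$$
So $E\subseteq J+E^2$, and $E\subseteq J$ by (2). Thus $f'$ restricts to a map $\Omega D'\to J$ extending $f$.

Finally, $D\otimes C_*(\Delta^\bullet)$ is a cosimplicial resolution of $D$, where $C_*$ denotes normalized chains with the Alexander–Whitney coproduct. Both $\check B(J_C)$ and $\check B(I_C)$ are fibrant, and the derived unit of $C$ is the composite $C\to\check B(J_C)\to\check B(I_C)$. This gives the description of mapping spaces. ∎

Let $D_m$ be the one-dimensional coalgebra in degree $m+1$ with zero coproduct. Its cylinder $D_m\otimes C_*(\Delta^1)$ also has zero coproduct. So Theorem B(2) identifies the effect of $\Phi$ on homotopy classes of maps $D_m\to C$ with
$$H_m(J_C)\to H_m(I_C).\tag{3}$$

## 6. Proofs of Theorems C and A without counits

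We first give a test for detecting elements outside $V+I^2$. Fix a homogeneous basis of $V$, whose elements we call *letters*. Write $\xi[\omega]$ for the coefficient of a word $\omega$ in $\xi\in I$, and $\ell(\omega)$ for its length.

Choose two sequences $(p_n)$ and $(y_n)$, each consisting of distinct letters, and a set $\Sigma$ of letters. Define an infinite matrix over $k[[t]]$ by
$$M(\xi)_{nm}=\sum_{\omega}\xi[p_n\,\omega\,y_m]\;t^{\ell(\omega)}.$$
The sum runs over all words in $\Sigma$, including the empty word. It is well defined because $\xi$ involves only finitely many words of each length.

**Lemma 6.1.** *If $\xi\in V+I^2$, then $M(\xi)$ has finite rank over $k((t))$.*

*Proof.* The map $M$ is linear and vanishes on $V$. For $f,g\in I$,
$$M(fg)_{nm}=\Big(\sum_\omega f[p_n\omega]\,t^{\ell(\omega)}\Big)\Big(\sum_\omega g[\omega y_m]\,t^{\ell(\omega)}\Big),$$
so $M(fg)$ has rank at most one. ∎

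**Proof of Theorem C.** Put $V=s^{-1}H$.

(a)⇒(b). By Lemmas 3.1(b) and 3.2 we may assume $V_X=V$. We claim that every homogeneous element of $I_X$ involves only finitely many letters.

This is clear if $V$ is finite-dimensional. If $V$ lies in degrees $\ge1$ or in degrees $\le-1$, a homogeneous element is a finite sum of words. If $V$ is degreewise finite-dimensional and lies in degrees $\geq0$ or in degrees $\le0$, only finitely many letters occur in words of a given degree.

Grouping words by their first letter now gives $F^2=VI_X=I_X^2$. So $X$ is rigid by Theorem B(1).

(b)⇒(c) is immediate.

(c)⇒(a). Here $d=0$, so rigidity means $F^2=I^2$. Suppose $H$ is not tame. Then one of two cases occurs.

* $V$ is infinite-dimensional and has letters of both positive and negative degree. The degrees of nonempty words then form a subgroup of $\mathbb Z$. Choose distinct letters $v_n$, and words $\omega_n$ of degree $-2|v_n|$ and length at least $n$.
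* $V$ has a letter $x$ of degree $0$ and infinitely many letters $v_n$ of one common degree. Put $\omega_n=x^n$.

In either case $\xi=\sum_n v_n\omega_nv_n$ is a homogeneous element of $F^2$. Take $p_n=y_n=v_n$, and let $\Sigma$ be the set of all letters. Then $M(\xi)=\operatorname{diag}(t^{\ell(\omega_n)})$ has infinite rank, so $\xi\notin I^2$. ∎

**Proof of Theorem A.** By Theorem C, every perfect object of $\mathcal H$ is rigid. So the counit is an equivalence at these objects. By the triangle identity and conservativity of $\Phi$, the unit is an equivalence at every perfect object of $\mathcal S$. This proves part 1.

By (F3), a dg coalgebra is a filtered union of finite-dimensional ones. This union is a homotopy colimit of complexes. The functor $\mathcal H\to D(k)$ is conservative and preserves colimits, so the union is also a colimit in $\mathcal H$.

Conversely, part 1 lifts any small diagram of perfect objects of $\mathcal H$ to $\mathcal S$. The ∞-category $\mathcal S$ is cocomplete and $\Phi$ preserves colimits. Hence the colimit of the diagram lies in the essential image of $\Phi$. ∎

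## 7. Cofree coalgebras

**Lemma 7.1.** *Let $W$ have zero differential, and put $C=L(W)$. For any $A_\infty$-coalgebra $D$, every map of graded coalgebras $H(D)\to C$ is induced by an ∞-morphism $D\rightsquigarrow C$.*

*Proof.* We first recall why cofree coalgebras have no higher Hochschild cohomology. Let $P$ be a graded $C^+$-bicomodule. The normalized Cartier–Hochschild complex $\operatorname{Hom}(P,C^{\otimes\bullet})$ computes $\operatorname{Ext}^\bullet(P,C^+)$ in the category of graded bicomodules (see [D]).

Let $\lambda,\rho$ be the reduced coactions on $P$. A $2$-cocycle $\theta:P\to C\otimes C$ of degree $0$ makes $C\oplus P$ a coalgebra containing $C$, with coproduct $\lambda+\rho+\theta$ on $P$. Extend the projection $C\to W$ by zero on $P$. Cofreeness gives a coalgebra retraction $C\oplus P\to C$. Its restriction $\psi$ to $P$ satisfies
$$\theta=\Delta\psi-(1\otimes\psi)\lambda-(\psi\otimes1)\rho,$$
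so $\theta$ is a coboundary. As $P$ is arbitrary and may be shifted, $\operatorname{Ext}^2(-,C^+)=0$. Hence $\operatorname{Ext}^m(-,C^+)=0$ for all $m\ge2$.

By Lemma 3.1(b) we may assume that $d_1=0$ on $D$. Let $f_1:V_D\to V_C$ be the given map. It makes $D$ a $C^+$-bicomodule. After desuspension, the complex above has terms $\operatorname{Hom}(V_D,V_C^{\otimes m})$ and, for $m\ge1$, differential
$$\delta\theta=d_2\theta-(-1)^{|\theta|}(\theta\otimes f_1+f_1\otimes\theta)d_2 .$$

We construct the $f_n$ inductively. Let $f:I_D\to I_C$ be the continuous algebra map defined by $f_1+\dots+f_{n-1}$. Suppose that the derivation $e=df-fd$ sends $V_D$ into $F^{n+1}$. For $n=2$ this holds because $f_1$ is a coalgebra map.

The length $n+2$ component of the identity $de+ed=0$ says that $\delta e_{n+1}=0$. Choose $f_n$ with $\delta f_n=-e_{n+1}$. Adding $f_n$ changes $e_{n+1}$ by $\delta f_n$ and leaves the shorter components unchanged. The new error therefore sends $V_D$ into $F^{n+2}$. The sum of all the $f_n$ defines the required ∞-morphism. ∎

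**Proof of Theorem D without counits.** Both cofree functors are right Quillen, and all complexes are fibrant. So we may assume that $W$ has zero differential. Moreover, by (F2), the cofree $A_\infty$-coalgebra $Q$ on $W$ represents the cofree object of $\mathcal H$.

Let $p:L(W)\to W$ and $q:Q\to W$ be the universal maps, and let $\kappa:L(W)\to Q$ be the strict map with $q\kappa=p$. We must show that $H(\kappa)$ is an isomorphism.

Let $g:H(Q)\to L(W)$ be the coalgebra map with $pg=H(q)$. Then $gH(\kappa)=\mathrm{id}$, so it suffices to prove that $g$ is injective. Realize $g$ by an ∞-morphism using Lemma 7.1, and factor it as $ri$ with $i:Q\to Z$ as in Lemma 3.2.

The chain maps $pr_1i$ and $q$ agree on homology, so they are homotopic. Since $i$ is injective, $q$ extends to a chain map $Z\to W$. Cofreeness of $Q$ then gives a strict retraction $Z\to Q$ of $i$. Thus $H(i)$ is injective, and so is $g=H(r)H(i)$. ∎

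## 8. Counits

We prove the strict analogue of the first assertion of (F4).

**Proposition 8.1.** *The forgetful functor identifies $\mathcal S^u$ with the subcategory of $\mathcal S$ whose objects have counital homology and whose morphisms preserve the counit on homology. Consequently $\mathcal S^u\simeq\mathcal S\times_{\mathcal H}\mathcal H^u$.*

*Proof.* Let $\mathsf M$ be the model category of non-counital dg coalgebras. Give $k$ the coproduct $1\mapsto1\otimes1$. A morphism $C\to k$ in $\mathsf M$ is an idempotent cocycle $e$ of degree $0$ in the convolution algebra $C^*$.

*Step 1: $k$ is fibrant.* Let $C\subseteq C'$ be a trivial cofibration. Using a chain retraction, extend $e$ to a cocycle $a\in C'^*$.

For a finite-dimensional dg subcoalgebra $P\subseteq C'$, let $a_P\in P^*$ be the restriction of $a$. The non-unital algebra generated by $a_P$ is finite-dimensional. By Fitting decomposition, it contains a unique idempotent $e_P$ such that $a_P-e_Pa_P$ is nilpotent. This idempotent is a cocycle, since it is a polynomial in $a_P$.

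By uniqueness, the $e_P$ are compatible with restriction, and $e_P=a_P$ when $P\subseteq C$. By (F3) they glue to an idempotent cocycle on $C'$ extending $e$.

Since $k$ is fibrant, the localization of $\mathsf M/k$ is the slice $\mathcal S_{/k}$ [Ci, Corollary 7.6.13].

*Step 2: a reflection.* For $(C,e)\in\mathsf M/k$, consider the idempotent chain map
$$\sigma_e=(e\otimes1\otimes e)\Delta^{(3)}:C\to C.$$
The annihilator of its kernel is the subalgebra $eC^*e$. Hence $C_e=C/\ker\sigma_e$ is a quotient dg coalgebra, and it has counit $e$.

Any map $f$ over $k$ from $C$ to a counital dg coalgebra satisfies $f\sigma_e=f$, so it factors uniquely through $C_e$. Thus counital dg coalgebras form a full reflective subcategory of $\mathsf M/k$.

The homology of $C_e$ is the image of $H(\sigma_e)$. So the reflection preserves quasi-isomorphisms, and $C\to C_e$ is a quasi-isomorphism exactly when $H(e)$ is a counit for $H(C)$. The adjunction therefore passes to localizations. It gives a fully faithful functor $\mathcal S^u\to\mathcal S_{/k}$, whose essential image consists of the pairs $(C,e)$ with $H(e)$ a counit.

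*Step 3: forgetting $e$.* Suppose $H(C)$ has a counit. Since $k$ is rigid by Theorem C, we have $\operatorname{Map}_{\mathcal S}(C,k)\simeq\operatorname{Map}_{\mathcal H}(\Phi C,k)$. By (F4), and because $k$ is terminal in $\mathcal H^u$, the maps inducing the counit of $H(C)$ form one contractible component of this space. In particular, $C$ lifts to $\mathcal S^u$ by Step 2.

For counital $D$ and $C$, Step 2 identifies $\operatorname{Map}_{\mathcal S^u}(D,C)$ with the homotopy fibre of
$$\operatorname{Map}_{\mathcal S}(D,C)\to\operatorname{Map}_{\mathcal S}(D,k)$$
over the counit of $D$. That point lies in a contractible component. So the fibre is the union of the components of maps that preserve the counit on homology.

This proves the first assertion. Comparing it with (F4) gives the second. ∎

**The counital statements of Theorems A, C and D.** Theorem A(1) follows from its non-counital version and Proposition 8.1.

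For Theorem A(2), necessity follows from (F3) as before. Conversely, a colimit of perfect objects of $\mathcal H^u$ remains such a colimit in $\mathcal H$, because the forgetful functor is a left adjoint. It therefore has a non-counital strict model, and then a counital one by Proposition 8.1.

The proposition also shows that an object of $\mathcal H^u$ is rigid whenever its image in $\mathcal H$ is rigid. This gives Theorem C for counital coalgebras with tame homology.

On strict coalgebras, $C\mapsto C^+=k\oplus C$ is right adjoint to forgetting the counit. Both functors preserve quasi-isomorphisms, so they induce an adjunction between $\mathcal S^u$ and $\mathcal S$. By (F4), the canonical map $\Phi^u(C^+)\to(\Phi C)^+$ is an equivalence. The effect of $\Phi^u$ on $\operatorname{Map}(D,C^+)$ is thus the effect of $\Phi$ on $\operatorname{Map}(D,C)$. Hence adjoining a counit preserves rigidity, which completes Theorem C.

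Finally, composing right adjoints shows that $L(W)^+$ is cofree in $\mathcal H^u$. ∎

## 9. Proof of Theorem E

In this section degrees refer to $V=s^{-1}X$, and $n$ runs over the positive integers. All the spaces $V$ below lie in degrees $0$ and $1$, so the condition $d^2=0$ is automatic.

### A coalgebra with no strict model

Let $V_X$ have letters $x,y_n$ in degree $0$ and $z$ in degree $1$, with
$$dz=\sum_{n\ge1}y_nx^ny_n .$$
We show that no morphism $\Phi D\to X$ has $sz$ in its image on homology.

Such a morphism factors through the counit $\Phi RX\to X$. By Theorem B(1), there would then be $h\in F^2$ of degree $1$ with $d(z+h)\in I_X^2$.

Form the matrix $M$ with $p_n=y_n$ and $\Sigma=\{x\}$. Every word of $dh$ has the form $\mu\,y_nx^ny_n\,\nu$ with $\mu\nu$ nonempty. No such word has the form $y_ix^jy_l$, so $M(dh)=0$. Hence $M(d(z+h))=\operatorname{diag}(t^n)$, which contradicts Lemma 6.1.

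Thus $X$ has no strict model. Neither does $X^+$, because $X^+\to X$ is surjective on homology. This proves part 1.

### Failure of faithfulness

Let $V_C$ have letters $a,b,c_n,y_n$ in degree $0$ and $p_n,q_n$ in degree $1$, with
$$dp_n=ac_n-c_ny_n,\qquad dq_n=bc_n-c_ny_n .$$
Then $C$ is a strict coalgebra with zero differential. Put
$$A_n=\sum_{j\ge0}a^jc_{n+j},\qquad B_n=\sum_{j\ge0}b^jc_{n+j},\qquad u=aA_1-bB_1=\sum_{n\ge1}(a^n-b^n)c_n .$$
We have $A_n=c_n+aA_{n+1}$ and $B_n=c_n+bB_{n+1}$. By (2), the $A_n$ and $B_n$ lie in $J_C$, and hence so does $u$. A telescoping sum gives $u=dw$ in $I_C$, where
$$w=\sum_{n\ge1}\sum_{i=0}^{n-1}(a^ip_n-b^iq_n)\,y_n^{\,n-1-i}.$$

From now on, form $M$ using the sequences $(p_n)$, $(y_n)$ and $\Sigma=\{y_1,y_2,\dots\}$. The matrix $M(w)$ is diagonal, with entry $t^{n-2}$ for each $n\ge2$. So it has infinite rank.

**Lemma 9.1.** *If $\xi\in I_C$ is a cycle of degree $1$, then $M(\xi)=0$.*

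*Proof.* Fix $n$ and a word $\omega$ in $\Sigma$. Let $\mathcal W$ be the finite set of words $a\,\sigma\,c_n\,\omega'$, where $\sigma$ is a word in $\{a,b\}$ and $y_n^{\ell(\sigma)}\omega'=\omega$. Let $\phi$ be the functional that sums the coefficients of the words in $\mathcal W$. We claim that
$$\phi(d\xi)=\xi[p_n\omega]$$
for every $\xi$ of degree $1$. The lemma follows from this claim.

It suffices to check the claim on words $\mu p_m\nu$ and $\mu q_m\nu$. Their differentials are
$$\mu ac_m\nu-\mu c_my_m\nu\qquad\text{and}\qquad\mu bc_m\nu-\mu c_my_m\nu .$$
These involve a word of $\mathcal W$ only if $m=n$, $\mu$ is a word in $\{a,b\}$, and $\nu$ is a word in $\Sigma$. Assume this.

If $\mu$ is nonempty, each of the two terms lies in $\mathcal W$ exactly when $\mu$ begins with $a$ and $y_n^{\ell(\mu)}\nu=\omega$. Their contributions then cancel. If $\mu$ is empty, the only term that can lie in $\mathcal W$ is the term $ac_n\nu$ of $d(p_n\nu)$. It does so exactly when $\nu=\omega$. ∎

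If $u=dw'$ with $w'\in I_C$, the lemma gives $M(w')=M(w)$. So $w'\notin V_C+I_C^2$, and in particular $w'\notin J_C$. Thus $[u]$ is a nonzero element of the kernel of $H_0(J_C)\to H_0(I_C)$. By (3), $\Phi$ is not faithful.

### Two inequivalent strict models

Form $C'$ from $C$ by adding letters $\alpha_n,\beta_n$ of degree $0$ and $\alpha_n',\beta_n',z$ of degree $1$, with
$$d\alpha'_n=\alpha_n-c_n-a\alpha_{n+1},\qquad d\beta'_n=\beta_n-c_n-b\beta_{n+1},\qquad dz=a\alpha_1-b\beta_1 .$$
Form $C''=C\oplus D_1$ from $C$ by adding one letter $\zeta$ of degree $1$ with $d\zeta=0$. Both are dg coalgebras, and $C''$ has zero differential.

Define $g:C'\rightsquigarrow C''$ to be the identity on $V_C$, and set
$$\alpha_n\mapsto A_n,\qquad\beta_n\mapsto B_n,\qquad\alpha_n',\beta_n'\mapsto0,\qquad z\mapsto\zeta+w .$$
This commutes with $d$, by the recursions for $A_n$ and $B_n$ and the equation $dw=u$.

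We have $H(V_{C'},d_1)=V_C\oplus kz$ and $g_1(z)=\zeta+p_1-q_1$. So $g$ induces an isomorphism on homology. Hence $C'$ is equivalent in $\mathcal H$ to $C''\cong H(C')$, and $C'^+\simeq C''^+$ in $\mathcal H^u$.

Suppose that $C'^+\simeq C''^+$ in $\mathcal S^u$. This would hold in particular if $C'\simeq C''$ in $\mathcal S$. Then the composite
$$D_1^+\to C''^+\simeq C'^+\to C'$$
is a morphism of $\mathcal S$ that is nonzero on $H_2$.

By Theorem B(2), this morphism is represented by a dg algebra map $\Omega(D_1^+)\to J_{C'}$, where $D_1^+$ is regarded as non-counital. The generator of degree $-1$ maps to zero, since $J_{C'}$ lies in degrees $\ge0$. The other generator therefore maps to a cycle $\xi\in J_{C'}$ of degree $1$ with nonzero linear part. This linear part is a $d_1$-cycle, so it equals $\lambda z+v$ with $\lambda\in k$ and $v$ in the span of the $p_n$ and $q_n$. Thus
$$\xi\in\lambda z+v+I_{C'}^2 .$$

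Apply $g$ and then set $\zeta=0$. The result is a cycle
$$\xi'\in\lambda w+v+I_C^2.$$
By Lemmas 9.1 and 6.1, $\lambda M(w)$ has finite rank. Hence $\lambda=0$, and so $v\ne0$.

The quadratic component of $d\xi'=0$ is then $dv=0$. This is impossible, because the elements $dp_n$ and $dq_n$ are linearly independent. This proves part 2, with and without counits.

Finally, $\Phi$ is conservative. If it were full, the equivalence $\Phi C'\simeq\Phi C''$ would lift to an equivalence in $\mathcal S$. So $\Phi$ is not full, which completes part 3. ∎
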